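\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\begin{titlepage}
\begin{center}\LARGE
The double elliptic hierarchy is governed\\
by an explicit deformation\\
of the Calogero--Moser $r$--matrix
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2cm}

{\small {\bf Abstract.} We find a quadratic dynamical $r$--matrix bracket for
the $N$--particle double elliptic model of Koroteev and Shakirov with generic
coupling. It yields a Lax representation of all flows of the model by
$N\times N$ matrices with a spectral parameter. When the nome attached to the
momenta vanishes, the bracket reduces to the one found by Suris for the elliptic
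Ruijsenaars--Schneider model.}
\end{titlepage}

\section{Introduction}

Many--body models of the Calogero--Moser type fall into three classes, according
to the way in which the momenta enter the Hamiltonians. The dependence is
polynomial for the Calogero--Moser models, trigonometric for the
Ruijsenaars--Schneider models \cite{R}, and elliptic for the double elliptic
ones \cite{BMMM}, \cite{FGNR}, \cite{BH}. The $r$--matrix theory has been
developed for the first two classes. This paper deals with the third.

The dynamical $r$--matrix of the elliptic Calogero--Moser model was obtained in
\cite{Skl}, \cite{BS}, after the degenerate cases had been settled in \cite{AT}.
A quadratic bracket for the elliptic Ruijsenaars--Schneider model appeared in
\cite{N}. Suris \cite{S} then found another one, which shows that a single
$r$--matrix governs both hierarchies. Later work supplied a derivation by
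Poisson reduction \cite{AFM}, a quantization \cite{ACF} and a non--dynamical
gauge \cite{HY}. The theory was recently extended to Ruijsenaars chains
\cite{MZ} and to elliptic spin models \cite{AH}, \cite{AHP}. In all these
extensions the dependence on the momenta remains trigonometric.

Explicit $N$--particle Hamiltonians which are elliptic in both coordinates and
momenta were proposed by Koroteev and Shakirov \cite{KS}. This is the model
that we call double elliptic; it is also called bi--elliptic, to distinguish it
from the self--dual one of \cite{BMMM}. It contains a second nome $\omega$ and
becomes the Ruijsenaars--Schneider model at $\omega=0$. Grekov and Zotov
\cite{GZ} wrote its spectral curve as $\det T(\lambda,u)=0$, where $T$ is a theta
series of Ruijsenaars--Schneider Lax matrices. They associated with it a Manakov
triple in place of a Lax equation. Classical integrability was proved very
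recently, by Zotov \cite{Z} for rational and trigonometric dependence on the
coordinates, and by Koroteev \cite{K} for the fully elliptic model.

To our knowledge, no $r$--matrix formula for the Poisson brackets of $T$ has
been given, and no Lax pair with a spectral parameter for general $N$. The
difficulty of finding these structures for models elliptic in the momenta is
discussed in \cite{AMMZ}, \cite{GZ}. We obtain both.
\begin{itemize}
\item
The matrix $T$ satisfies an explicit quadratic bracket for every $N$
(Theorem 1). The structure matrices are theta series whose terms are built from
the matrices of \cite{Skl}, \cite{S} with shifted arguments. The theorem of
\cite{S} is the coefficient of $\omega^0$ in this formula.
\item
A matrix root $\cL(\lambda)$ of the series $T$ is an $N\times N$ Lax matrix for
the whole hierarchy, and its $r$--matrix is expressed through the same structure
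matrices (Theorem 2).
\end{itemize}
As a power series in $\omega$, the bracket holds whenever the coupling is not a
torsion point of the elliptic curve. For almost all values of the parameters the
series converge in the same disc as $T$ itself. Involutivity of the Hamiltonians
is not used; it comes out as a corollary.

The proof relies on the $R$--operator of Shibukawa and Ueno \cite{SU}, on its
restriction to theta functions \cite{FP}, and on Hasegawa's factorization of the
Lax matrix \cite{H}. These give a four--parameter family of exchange relations.
The new step is a weighted summation of this family, in which the terms with
derivatives supply the Poisson bracket and all other terms acquire a factor $T$.

\section{The double elliptic model}

Let $\sigma$ and $\zeta$ be the Weierstrass functions of a lattice $\Lambda$, and
\[
\Phi(y,z)=\frac{\sigma(y+z)}{\sigma(y)\sigma(z)}.
\]
For $\Omega\in\Lambda$ put $\eta(\Omega)=\zeta(y+\Omega)-\zeta(y)$. Then
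\begin{equation}\label{qp}
\sigma(y+\Omega)=\pm e^{\eta(\Omega)(y+\Omega/2)}\sigma(y),\qquad
\Phi(y+\Omega,z)=e^{\eta(\Omega)z}\Phi(y,z).
\end{equation}
Extend $\eta$ to a real--linear function on $\CC$. By the Legendre relation the
form ${\rm Re}\,(y\eta(z))$ is symmetric, and $|\sigma(y)|e^{-\nu(y)}$ is
$\Lambda$--periodic for $\nu(y)=\frac12{\rm Re}\,(y\eta(y))$. Everything below
remains valid if $\sigma$ is replaced by $e^{\kappa y^2}\sigma(y)$, with
$\zeta=\sigma'/\sigma$. This covers the odd Jacobi function used in \cite{GZ}.

The dynamical variables satisfy $\{x_i,p_j\}=\delta_{ij}$ and
$\{x_i,x_j\}=\{p_i,p_j\}=0$. We write $x_{ij}=x_i-x_j$ and
$P={\rm diag}(p_1,\dots,p_N)$. The differences $x_{ij}$ with $i\ne j$ and the
spectral parameters $\lambda,\mu$ always lie outside $\Lambda$. The entire
functions
\[
f_i(y,\lambda)=\Phi(x_i-y,\lambda)\prod_{h=1}^N\sigma(x_h-y)
\]
of $y$ have the interpolation property
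\begin{equation}\label{interp}
f_i(x_j,\lambda)=\delta_{ij}Q_j,\qquad Q_j=\prod_{h\ne j}\sigma(x_{hj}).
\end{equation}
Fix a coupling constant $\gamma$. For $n\in\ZZ$ define $N\times N$ matrices by
\begin{equation}\label{CDL}
C^{(n)}_{ij}=\frac{f_i(x_j-n\gamma,\lambda)}{Q_j},\qquad
D^{(n)}_{ij}=\frac{f_i'(x_j-n\gamma,\lambda)}{Q_j},\qquad
L^{(n)}=C^{(n)}e^{nP},
\end{equation}
where the prime means $\partial/\partial y$. Thus $L^{(0)}=I$, and for $n\neq0$
\[
L^{(n)}_{ij}(\lambda)=\sigma(n\gamma)\,\Phi(x_{ij}+n\gamma,\lambda)\,e^{np_j}
\prod_{h\ne j}\frac{\sigma(x_{hj}+n\gamma)}{\sigma(x_{hj})}.
\]
The matrix $L=L^{(1)}$ is the {\it Ruijsenaars--Schneider Lax matrix}. It differs
from the one in \cite{S} by the scalar factor $\sigma(\gamma)\Phi(\gamma,\lambda)$
and by the canonical change
$p_j\mapsto p_j+\frac12\sum_{h\ne j}
\log\big(\sigma(x_{jh}+\gamma)/\sigma(x_{jh}-\gamma)\big)$.

The double elliptic model is described by the {\it Grekov--Zotov matrix}
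\begin{equation}\label{T}
T(\lambda,u)=\sum_{n\in\ZZ}c_nu^nL^{(n)}(\lambda),\qquad
c_n=(-1)^n\omega^{n(n-1)/2}.
\end{equation}
This series converges for all $u\in\CC^*$ when
\begin{equation}\label{disc}
\rho=|\omega|\,q<1,\qquad\text{where}\quad q=e^{2N\nu(\gamma)}.
\end{equation}
Its determinant was computed in \cite{GZ}, where the coupling has the opposite
sign:
\begin{equation}\label{det}
\det T(\lambda,u)=\sum_{k\in\ZZ}\frac{\sigma(\lambda+k\gamma)}{\sigma(\lambda)}\,O_ku^k,
\end{equation}
\[
O_k=\sum_{n_1+\dots+n_N=k}\ \prod_{j}c_{n_j}e^{n_jp_j}
\prod_{i<j}\frac{\sigma(x_{ij}-(n_i-n_j)\gamma)}{\sigma(x_{ij})}.
\]
The {\it Koroteev--Shakirov Hamiltonians} are $H_k=O_k/O_0$, defined where
$O_0\neq0$. The shift of all $n_j$ by one gives
\begin{equation}\label{Hper}
H_N=(-1)^Ne^{p_1+\dots+p_N},\qquad H_{k+N}=\omega^kH_NH_k,
\end{equation}
so that $H_1,\dots,H_N$ determine all the others. At $\omega=0$ we have
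$T=I-uL$, and the $H_k$ are, up to sign, the Ruijsenaars--Schneider Hamiltonians.

\section{Dynamical $r$--matrix formulation}

We write $X_1=X(\lambda,u)\otimes I$ and $X_2=I\otimes X(\mu,v)$. For an
$N^2\times N^2$ matrix we put
$X^*(\lambda,u;\mu,v)=\Pi X(\mu,v;\lambda,u)\Pi$, where $\Pi$ permutes the two
factors. When an argument of $\Phi$ vanishes identically, the pole is discarded:
\begin{equation}\label{conv}
\Phi(0,z)=\Phi(z,0)=\zeta(z),\qquad \Phi(0,0)=0.
\end{equation}
With this convention, and with sums over all $i,j$, the matrices of \cite{Skl},
\cite{S} are
\begin{gather*}
a=-\sum\Phi(x_{ij},\lambda-\mu)E_{ij}\otimes E_{ji},\qquad
s=\sum\Phi(x_{ij},\lambda)E_{ij}\otimes E_{jj},\\
w=\sum\Phi(x_{ij},0)E_{ii}\otimes E_{jj}.
\end{gather*}
The Calogero--Moser $r$--matrix is $r=a+s$. The theorem of \cite{S} states that
\begin{equation}\label{Suris}
\{L_1,L_2\}=L_1L_2a_+-a_-L_1L_2+L_2bL_1-L_1b^*L_2,
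\end{equation}
where
\[
a_+=a+w,\qquad a_-=a+s-s^*-w,\qquad b=s-w,
\]
so that $a_++b=a_-+b^*=r$.

Our generalization needs shifted copies of $a$ and $w$. For integers $k,l,d$ let
\begin{align*}
a^{l,k}&=-\sum\Phi(x_{ij}+l\gamma,\ \lambda-\mu-Nk\gamma)\,E_{ij}\otimes E_{ji},\\
w^{l,d}&=\sum\Phi(x_{ij}-l\gamma,\ Nd\gamma)\,E_{ii}\otimes E_{jj},
\end{align*}
and, with $\Delta=\sum_jE_{jj}\otimes E_{jj}$,
\begin{align}
R^{k,d}={}&C_1^{(d)}C_2^{(-d)}w^{k+d,d}-C_1^{(-k)}C_2^{(k)}a^{k+d,k}\nonumber\\
&+\delta_{k+d,0}\big(D_1^{(d)}C_2^{(-d)}-C_1^{(d)}D_2^{(-d)}\big)\Delta.\label{R}
\end{align}
These matrices depend neither on the momenta nor on $\omega$. The structure
matrices are the following series, where $t\in\ZZ$ and $Z=e^{P_2-P_1}$:
\begin{align}
a_-^{[t]}&=-\sum_{k+d=t}\omega^{-kd}(u/v)^dR^{k,d},\label{am}\\
a_+^{[t]}&=2w+\sum_{k+l=t}\omega^{-kl}
\Big((u/v)^la^{l,k}Z^k-w^{-l,-k}Z^{-k}\Big).\label{ap}
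\end{align}
Since $\Phi(-y,-z)=-\Phi(y,z)$, the operation $*$ sends each of $a^{l,k}$,
$w^{l,d}$, $R^{k,d}$ to minus the same matrix with both indices negated. Hence
\begin{equation}\label{skew}
\big(a_\pm^{[t]}\big)^*=-a_\pm^{[-t]}.
\end{equation}

We also need truncations of Laurent series. Put $\chi(n)=\frac12$ for $n\ge1$
and $\chi(n)=-\frac12$ for $n\le0$. Define a linear operation $\pi_t$ by
\[
\pi_t(u^nv^m)=\epsilon_t(n,m)\,u^nv^m,\qquad
\epsilon_t(n,m)=\chi(n+t)+\chi(m-t),
\]
and set, with ${\rm sgn}\,0=0$,
\[
T^{[t]}=\sum_n\Big(\chi(n-t)+\tfrac12\,{\rm sgn}\,t\Big)c_nu^nL^{(n)}.
\]
For $t>0$ this is the part of (\ref{T}) with $n>t$, and for $t<0$ it is minus the
part with $n\le t$. Finally, let
\[
K=(u\partial_u-1)\sum_j\frac{\partial T(\lambda,u)}{\partial x_j}\otimes E_{jj}.
\]
By formula (\ref{Kclosed}) below, $K$ is linear in $T$ and its derivatives in
the spectral parameters, with coefficients independent of the momenta.

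The series (\ref{am}), (\ref{ap}) contain small divisors. Call $\xi\in\CC$
{\it non--resonant} if, for some $c$,
\[
{\rm dist}(\xi+l\gamma,\Lambda)\ge e^{-c(1+|l|)}\qquad\text{for all }l\in\ZZ.
\]
Call $\gamma$ {\it Diophantine} if this holds for $\xi=0$ and all $l\ne0$. By the
Borel--Cantelli lemma almost every $\gamma$ is Diophantine, and for each $\gamma$
almost every $\xi$ is non--resonant. In the usual real form ($\Lambda$
rectangular, $\gamma$ imaginary) every $\xi$ with ${\rm Re}\,\xi\notin\Lambda$ is
non--resonant, in particular every real $x_{ij}$.

\medskip

{\bf Theorem 1.} {\it Let $N$ be arbitrary, and let $l\gamma\notin\Lambda$ for
all integers $l\ne0$. Then
\begin{align}
\{T_1,T_2\}=\sum_{t\in\ZZ}\Big(&\pi_t(T_1T_2)\,a_+^{[t]}-a_-^{[t]}\,\pi_t(T_1T_2)
+\pi_t\big(T_2bT_1-T_1b^*T_2\big)\Big)\nonumber\\
&+T_1K^*-T_2K.\label{main}
\end{align}
Equivalently,
\begin{equation}\label{lin}
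\{T_1,T_2\}=\cA\,T_1+T_1\cB-\cA^*T_2-T_2\cB^*,
\end{equation}
where
\begin{equation}\label{AB}
\cA=\sum_t\big(T_2^{[t]}b-a_-^{[t]}T_2^{[t]}\big),\qquad
\cB=K^*+\sum_t\big(T_2^{[t]}a_+^{[t]}-b^*T_2^{[t]}\big).
\end{equation}
These are identities of power series in $\omega$, each coefficient being a finite
sum. Suppose in addition that $\rho<1$, that $\gamma$ is Diophantine, and that
$\lambda-\mu$ and the $x_{ij}$, $i\ne j$, are non--resonant. Then all the series
converge absolutely, and $\cA$, $\cB$ are holomorphic in $(u,v)\in(\CC^*)^2$.
For $\cA$ the condition on the $x_{ij}$ is not needed, and $\cA$ is holomorphic in
$(x,p)$ as well.}

\medskip

Let us see what remains at $\omega=0$. Only the terms with $t=k=l=d=0$ survive,
and $R^{0,0}=-a_-$ (see (\ref{D0}) and (\ref{expo}) below). So $a_\pm^{[0]}$
become $a_\pm$, while $K=0$ and $\pi_0(T_1T_2)=uvL_1L_2-I$. The coefficient of
$uv$ in (\ref{main}) is then exactly (\ref{Suris}), and the constant term is the
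relation $a_++b=a_-+b^*$.

The essential property of (\ref{lin}) is that $\cA$ and $\cB$ have no poles on the
spectral curve $\det T=0$. This is what leads to Lax equations. To state them,
consider the Hamiltonians
\begin{equation}\label{H}
H=\frac1{2\pi i}\oint\varphi(v)\,\partial_v\log\det T(\mu,v)\,dv.
\end{equation}
The contour avoids the zeros of $\det T(\mu,\cdot)$ and bounds a compact region of
$\CC^*$ on which $\varphi$ is holomorphic. Thus $H$ is the sum of the values of
$\varphi$ at the enclosed zeros.

As in the theory of matrix polynomials \cite{GLR}, call an invertible $N\times N$
matrix $\cL=\cL(\lambda)$ a {\it root} of $T$ if
\begin{equation}\label{root}
\sum_nc_n\,\cL^{-n}L^{(n)}(\lambda)=0.
\end{equation}
If $\psi\cL=u^{-1}\psi$ for a row vector $\psi$, then $\psi T(\lambda,u)=0$. So
the inverse eigenvalues of a root lie on the spectral curve. Let $J$ be the
differential of the left--hand side of (\ref{root}) with respect to $\cL$; it is a
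linear operator on matrices. The root is {\it regular} if $J$ is invertible. By
the implicit function theorem a regular root is locally a holomorphic function
of $x,p,\lambda,\omega$.

At $\omega=0$ and for $\lambda+N\gamma\notin\Lambda$ the matrix $L$ is invertible,
and it is a regular root with $J(X)=L^{-1}X$. Hence for small $\omega$, uniformly
on compact sets of such $\lambda$ and of $(x,p)$, there is a distinguished
regular root
\[
\cL=L+\omega\big(L^2L^{(-1)}-L^{-1}L^{(2)}\big)+O(\omega^2).
\]
Given a root and a matrix Laurent series $X(u)=\sum u^nX_n$, we put
$\langle X\rangle=\sum\cL^{-n}X_n$.

\medskip

{\bf Theorem 2.} {\it Let $0<\rho<1$ and $O_0\neq0$. Let $\gamma$ be Diophantine
and $\lambda-\mu$ non--resonant.

{\rm (a)} If the $x_{ij}$ are non--resonant, the flow of {\rm (\ref{H})} satisfies
\begin{equation}\label{Man}
\dot T(\lambda,u)=\{T(\lambda,u),H\}=AT+TB,
\end{equation}
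\[
A=-\frac1{2\pi i}\oint\varphi'(v)\tr_2\big(T_2^{-1}\cA\big)\,dv,\qquad
B=-\frac1{2\pi i}\oint\varphi'(v)\tr_2\big(T_2^{-1}\cB\big)\,dv,
\]
and $A$, $B$ are holomorphic in $u\in\CC^*$. Locally each $H_k$ is a function of
$N$ Hamiltonians {\rm (\ref{H})}, taken at values of $\mu$ with $\lambda-\mu$
non--resonant. So its flow also has the form {\rm (\ref{Man})}.

{\rm (b)} Let $\cL(\lambda)$, $\cL(\mu)$ be regular roots, and write
$\cA=\sum u^nv^m\cA_{nm}$. Then, with no resonance condition on $x$,
\begin{equation}\label{BV}
\{\cL_1,\cL_2\}=[\cR,\cL_1]-[\cR^*,\cL_2],\qquad
\cR=-J_2^{-1}\Big(\sum_{n,m}\cL_1^{-n}\cL_2^{-m}\cA_{nm}\Big).
\end{equation}
All the flows in {\rm (a)}, including those of $H_1,\dots,H_N$, have the Lax form
\begin{equation}\label{Lax}
\dot\cL=[M,\cL],\qquad M=\langle A\rangle.
\end{equation}

{\rm (c)} For any $\omega$ with $0<\rho<1$, a regular root exists whenever the
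zeros of $\det T(\lambda,\cdot)$ are simple. If the spectral curve has no
multiple components, this holds for all but countably many $\lambda$.}

\medskip

Here $J_2$ is the operator $J$ of $\cL(\mu)$, acting on the second factor. The
bracket (\ref{BV}) has the general form of \cite{BV}. For the distinguished root,
at $\omega=0$,
\[
\cR=L_2b-\tfrac12(L_2a_-+a_-L_2).
\]
The Hamiltonian $\frac1k\tr L^k(\mu)$ then has the $M$--matrix
$\tr_2(L_2^{k-1}\cR)=\tr_2(L_2^kr^*)$, because $b-a_-=r^*$. In this sense $\cR$
deforms the Calogero--Moser $r$--matrix.

Note also that (\ref{Man}) gives $\{\det T,H\}=\tr(A+B)\det T$, so the zeros of
$\det T$ are conserved. By (a) and by continuity, $\{H_k,H_l\}=0$, in agreement
with \cite{K}.

Both theorems are proved in the Appendix.

\section{Conclusions}

The quadratic bracket of the elliptic Ruijsenaars--Schneider model is the leading
term of a bracket for the double elliptic model, and the latter provides Lax
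equations for the whole hierarchy. Two features of the case $\omega=0$ do not
persist in our formulas: the structure matrices depend on $\gamma$, and the
$a_+^{[t]}$ depend on the momenta through $Z$. The $a_+^{[t]}$, however, enter
neither (\ref{BV}) nor (\ref{Lax}).

We have not treated torsion values of $\gamma$, where the structure matrices have
poles, and we do not know whether a different choice of these matrices avoids the
small divisors. It also remains to find Yang--Baxter equations for the
$a_\pm^{[t]}$ and a quantum version of (\ref{main}) extending \cite{ACF}.

\section{Appendix: proof of the Theorems}

\subsection*{Exchange relations}

Put $\Sigma=x_1+\dots+x_N$. By (\ref{qp}), the functions $f_i(\cdot,\lambda)$
satisfy
\begin{equation}\label{mult}
f(y+\Omega)=\kappa_\Omega\,e^{\eta(\Omega)(Ny-\lambda-\Sigma)}f(y),
\qquad\Omega\in\Lambda,
\end{equation}
where $\kappa_\Omega$ depends only on $\Omega$ and $N$. The entire solutions of
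(\ref{mult}) are theta functions of order $N$ and form an $N$--dimensional space
$\Theta_\lambda$. By (\ref{interp}) the $f_i$ are a basis of it.

Let $\alpha,\beta,k,d$ be integers, and set
\begin{equation}\label{idx}
n=\alpha+d,\qquad m=\beta-d,\qquad l=\alpha-\beta+k+d.
\end{equation}
Then $n-l=\beta-k$ and $m+l=\alpha+k$. We claim that
\begin{align}
R^{k,d}C_1^{(\alpha)}C_2^{(\beta)}={}&C_1^{(n)}C_2^{(m)}w^{l,d}
-C_1^{(n-l)}C_2^{(m+l)}a^{l,k}\nonumber\\
&+\delta_{l0}\big(D_1^{(n)}C_2^{(m)}-C_1^{(n)}D_2^{(m)}\big)\Delta
+\delta_{d0}(\partial_\lambda-\partial_\mu)C_1^{(n)}C_2^{(m)}.\label{exC}
\end{align}

To see this, write $f(y)=f_i(y,\lambda)$, $g(z)=f_{i'}(z,\mu)$ and
$\xi=y-z-(k+d)\gamma$, and consider
\begin{align}
G_{ii'}(y,z)={}&\Phi(\xi,Nd\gamma)\,f(y-d\gamma)\,g(z+d\gamma)\nonumber\\
&-\Phi(\xi,\mu-\lambda+Nk\gamma)\,f(z+k\gamma)\,g(y-k\gamma).\label{G}
\end{align}
For $d=0$ the factor $\Phi(\xi,Nd\gamma)$ is replaced here by the operator
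$\zeta(\xi)+\partial_\lambda-\partial_\mu$. Up to shifts, (\ref{G}) is the
$R$--operator of \cite{SU}, \cite{FP} applied to $f\otimes g$.

By (\ref{qp}), each of the two terms obeys (\ref{mult}) in $y$. Each also obeys
(\ref{mult}) in $z$, with $\mu$ in place of $\lambda$. For $d=0$ this is because
the increment $\pm\eta(\Omega)$ of $\zeta(\xi)$ is cancelled by the derivative of
the multiplier. The residues of the two terms at $\xi=0$ cancel, so $G_{ii'}$ is
entire and lies in $\Theta_\lambda\otimes\Theta_\mu$. Therefore
\begin{equation}\label{expand}
G_{ii'}(y,z)=\sum_{h,h'}\widetilde R_{ii',hh'}\,f_h(y,\lambda)f_{h'}(z,\mu)
\end{equation}
for some matrix $\widetilde R$.

Put $y=x_j-\alpha\gamma$, $z=x_{j'}-\beta\gamma$ and divide by $Q_jQ_{j'}$. The
right--hand side of (\ref{expand}) becomes the coefficient of
$E_{ij}\otimes E_{i'j'}$ in $\widetilde RC_1^{(\alpha)}C_2^{(\beta)}$. On the left
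$\xi=x_{jj'}-l\gamma$, and unless $l=0$ and $j=j'$ we obtain
\begin{gather*}
\Big(\Phi(x_{jj'}-l\gamma,Nd\gamma)+\delta_{d0}(\partial_\lambda-\partial_\mu)\Big)
C^{(n)}_{ij}(\lambda)C^{(m)}_{i'j'}(\mu)\\
-\,\Phi(x_{jj'}-l\gamma,\mu-\lambda+Nk\gamma)\,
C^{(n-l)}_{ij'}(\lambda)C^{(m+l)}_{i'j}(\mu).
\end{gather*}
If $l=0$ and $j=j'$, we pass to the limit $\xi\to0$ using
$\Phi(\xi,z)=\xi^{-1}+\zeta(z)+O(\xi)$. The result is the same expression, read
with the convention (\ref{conv}), plus
\[
D^{(n)}_{ij}(\lambda)C^{(m)}_{i'j}(\mu)-C^{(n)}_{ij}(\lambda)D^{(m)}_{i'j}(\mu).
\]
This proves (\ref{exC}) with $\widetilde R$ in place of $R^{k,d}$. The case
$\alpha=\beta=0$ shows that $\widetilde R=R^{k,d}$, and the claim follows.

Now multiply (\ref{exC}) on the right by $e^{\alpha P_1+\beta P_2}$. Since
$a^{l,k}P_1=P_2a^{l,k}$, $a^{l,k}P_2=P_1a^{l,k}$ and $\Delta Z=\Delta$, we get
\begin{align}
R^{k,d}L_1^{(\alpha)}L_2^{(\beta)}-L_1^{(n)}L_2^{(m)}w^{l,d}Z^d
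&+L_1^{(n-l)}L_2^{(m+l)}a^{l,k}Z^k\nonumber\\
&=\delta_{l0}X^{n,m}+\delta_{d0}Y^{n,m},\label{exL}
\end{align}
where
\begin{align*}
X^{n,m}&=\big(D_1^{(n)}C_2^{(m)}-C_1^{(n)}D_2^{(m)}\big)\Delta\,e^{nP_1+mP_2},\\
Y^{n,m}&=(\partial_\lambda-\partial_\mu)L_1^{(n)}L_2^{(m)}.
\end{align*}

\subsection*{Brackets of the matrices $L^{(n)}$}

Let $\nabla^{(n)}=\sum_j\partial_{x_j}L^{(n)}(\lambda)\otimes E_{jj}$. From
$\partial_{p_j}L^{(n)}=nL^{(n)}E_{jj}$ we have
\begin{equation}\label{raw}
\{L_1^{(n)},L_2^{(m)}\}=mL_2^{(m)}\nabla^{(n)}-nL_1^{(n)}\nabla^{(m)*}.
\end{equation}
The multiplier in (\ref{mult}) depends on $x$ and $\lambda$ only through
$\lambda+\Sigma$. Hence $(\partial_{x_j}-\partial_\lambda)f_i$ lies in
$\Theta_\lambda$ and equals $\sum_h(\Gamma_j)_{ih}f_h$ for some matrix $\Gamma_j$.
With $Q={\rm diag}(Q_1,\dots,Q_N)$ this gives, for all $n$,
\begin{equation}\label{dC}
(\partial_{x_j}-\partial_\lambda)C^{(n)}
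=\Gamma_jC^{(n)}+D^{(n)}E_{jj}-C^{(n)}\partial_{x_j}\log Q.
\end{equation}
Direct differentiation gives $D^{(0)}_{ij}=-\Phi(x_{ij},\lambda)$ for $i\ne j$,
and $D^{(0)}_{jj}=-\zeta(\lambda)+\sum_{h\neq j}\zeta(x_{jh})$. Therefore, with
$\Xi=\sum_j\sum_{h\ne j}\zeta(x_{jh})E_{jj}\otimes E_{jj}$,
\begin{equation}\label{D0}
D_1^{(0)}\Delta=\Xi-s,\qquad\sum_j\partial_{x_j}\log Q\otimes E_{jj}=\Xi-w.
\end{equation}
In particular $R^{0,0}=w-a-s+s^*=-a_-$. The case $n=0$ of (\ref{dC}) now yields
$\sum_j\Gamma_j\otimes E_{jj}=s-w=b$, and so
\begin{equation}\label{nabla}
\nabla^{(n)}=bL_1^{(n)}+L_1^{(n)}(w-\Xi)+\partial_\lambda L_1^{(n)}
+D_1^{(n)}e^{nP_1}\Delta.
\end{equation}
As $w^*=-w$ and $\Xi^*=\Xi$, the difference
$S^{n,m}=L_2^{(m)}\nabla^{(n)}-L_1^{(n)}\nabla^{(m)*}$ equals
\begin{equation}\label{S}
S^{n,m}=L_2^{(m)}bL_1^{(n)}-L_1^{(n)}b^*L_2^{(m)}+2L_1^{(n)}L_2^{(m)}w
+X^{n,m}+Y^{n,m}.
\end{equation}
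The right--hand side of (\ref{raw}) can be written as
\[
(n+m-1)S^{n,m}+(m-1)L_1^{(n)}\nabla^{(m)*}-(n-1)L_2^{(m)}\nabla^{(n)}.
\]
Since $K=\sum(n-1)c_nu^n\nabla^{(n)}$, we conclude that
\begin{equation}\label{half}
\{T_1,T_2\}=\sum_{n,m}(n+m-1)c_nc_mu^nv^mS^{n,m}+T_1K^*-T_2K.
\end{equation}

The function $(\partial_y+N\partial_\lambda)f_i$ also lies in $\Theta_\lambda$, and
the same reasoning gives $D^{(n)}+N\partial_\lambda C^{(n)}=D^{(0)}C^{(n)}$.
Together with (\ref{nabla}) this expresses $K$ through $T$:
\begin{equation}\label{Kclosed}
K=(u\partial_u-1)\Big(bT_1+T_1(w-\Xi)+D_1^{(0)}T_1\Delta
+(\partial_\lambda T_1)(I-N\Delta)\Big).
\end{equation}

\subsection*{Summation}

The number $\epsilon_t(n,m)$ equals $1$ for $-n<t<m$, equals $-1$ for
$m\le t\le-n$, and vanishes otherwise. Hence
\begin{equation}\label{count}
\sum_t\epsilon_t(n,m)=n+m-1.
\end{equation}
For integers related by (\ref{idx}) we have
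\begin{gather}
\epsilon_{k+d}(\alpha,\beta)=\epsilon_{-l-d}(n,m)=\epsilon_{k+l}(n-l,m+l),
\label{w1}\\
\omega^{-kd}c_\alpha c_\beta=\omega^{-ld}c_nc_m=\omega^{-kl}c_{n-l}c_{m+l},
\label{w2}\\
(u/v)^du^\alpha v^\beta=u^nv^m=(u/v)^lu^{n-l}v^{m+l}.\label{w3}
\end{gather}
Indeed, all three members of (\ref{w1}) equal $\chi(\beta+l)+\chi(\alpha-l)$.
Formula (\ref{w2}) follows from
$c_{\alpha+j}c_{\beta-j}=\omega^{j(\alpha-\beta+j)}c_\alpha c_\beta$, taken at
$j=d$ and at $j=k$.

Multiply (\ref{exL}) by the product of the quantities (\ref{w1})--(\ref{w3}) and
sum over $(\alpha,\beta,k,d)\in\ZZ^4$. Both $(n,m,l,d)$ and $(n-l,m+l,l,k)$ are
also systems of coordinates on $\ZZ^4$. For the three terms on the left of
(\ref{exL}) we use the first, the second and the third form of the weight,
respectively. Their sums are
\begin{gather*}
\sum_{k,d}\omega^{-kd}(u/v)^dR^{k,d}\,\pi_{k+d}(T_1T_2),\qquad
-\sum_{l,d}\omega^{-ld}\,\pi_{-l-d}(T_1T_2)\,w^{l,d}Z^d,\\
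\sum_{k,l}\omega^{-kl}(u/v)^l\,\pi_{k+l}(T_1T_2)\,a^{l,k}Z^k.
\end{gather*}
On the right we use the second form. There $ld=0$, and the sum over the remaining
index, $d$ or $l$, is given by (\ref{count}). In the notation (\ref{am}),
(\ref{ap}) the result is
\begin{align*}
\sum_t\Big(\pi_t(T_1T_2)\big(a_+^{[t]}-2w\big)&-a_-^{[t]}\pi_t(T_1T_2)\Big)\\
&=\sum_{n,m}(n+m-1)c_nc_mu^nv^m\big(X^{n,m}+Y^{n,m}\big).
\end{align*}
This accounts for the last two terms of (\ref{S}) in (\ref{half}). By
(\ref{count}) the first three contribute
$\sum_t\pi_t(T_2bT_1-T_1b^*T_2+2T_1T_2w)$. Adding the two contributions, we arrive
at (\ref{main}).

Further,
\begin{equation}\label{split}
\epsilon_t(n,m)=\Big(\chi(m-t)+\tfrac12\,{\rm sgn}\,t\Big)
+\Big(\chi(n+t)-\tfrac12\,{\rm sgn}\,t\Big).
\end{equation}
Thus $\pi_t(T_1T_2)=T_1T_2^{[t]}+T_1^{[-t]}T_2$, and likewise for the products
containing $b$ and $b^*$. The terms with $T_2^{[t]}$, together with $T_1K^*$, make
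up $\cA T_1+T_1\cB$. By (\ref{skew}) the others make up $-\cA^*T_2-T_2\cB^*$. This
gives (\ref{lin}).

\subsection*{Convergence}

It remains to justify the rearrangements. If $L^{(m)}$ occurs in $T^{[t]}$, then
$|t|\le|m|$ and $m(m-1)\ge t^2+|t|$. For $k+d=t$ the exponent of $\omega$ in
$\omega^{-kd}c_m$ therefore satisfies
\begin{equation}\label{expo}
E=\frac{m(m-1)}2-kd\ \ge\ \frac{m(m-1)+(k-d)^2+|t|}4.
\end{equation}
So $E\ge0$, with equality only for $k=d=0$ and $m\in\{0,1\}$. Moreover, $E$ grows
quadratically in $(m,k,d)$, because $|k+d|\le|m|$. The same holds with $(k,l)$ or
$(-l,-d)$ in place of $(k,d)$. In view of (\ref{split}), each power of $\omega$
occurs finitely many times in every sum above. This proves the formal statement.

For the analytic statement, write $X\preceq Y$ if $\|X\|\le e^{c(1+\ell)}Y$ for
some $c$, where $\ell$ is the sum of the absolute values of the integer indices
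involved. We have $|\sigma(y)|\asymp e^{\nu(y)}{\rm dist}(y,\Lambda)$ and
$\zeta(y)=O\big(|y|+1/{\rm dist}(y,\Lambda)\big)$. The first estimate gives
$C^{(n)}\preceq q^{n^2/2}$, locally uniformly in $x$ and $\lambda$. By Cauchy's
inequalities the same bound holds for $D^{(n)}$ and for the derivatives of
$C^{(n)}$. The form $\nu$ is quadratic, so
\[
\nu(l\gamma-Nk\gamma)-\nu(l\gamma)-\nu(Nk\gamma)=-2Nkl\,\nu(\gamma).
\]
The Diophantine and non--resonance conditions then give
\[
a^{l,k}\preceq q^{-kl},\qquad w^{l,d}\preceq q^{-ld}.
\]

By (\ref{expand}) the entries of $R^{k,d}$ are $G_{ii'}(x_j,x_{j'})/(Q_jQ_{j'})$.
Take $z=x_{j'}$, and let $y$ run over a small circle around $x_j$. Its radius can
be chosen so that $\xi$ stays at a distance from $\Lambda$ which is bounded below
independently of $x,k,d$. On this circle the two terms of (\ref{G}) are
$\preceq q^{d^2-(k+d)d}$ and $\preceq q^{k^2-(k+d)k}$. By the maximum principle,
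\[
R^{k,d}\preceq q^{-kd},
\]
locally uniformly in $x$ and with no resonance condition on the $x_{ij}$.

Consequently every term of $a_-^{[t]}T_2^{[t]}$ and of $T_2^{[t]}(a_+^{[t]}-2w)$ is
$\preceq\rho^E$, locally uniformly in $u,v,p$. The terms containing $b$, $w$ or $K$
are $\preceq\rho^{m(m-1)/2}$, with at most $2|m|+1$ values of $t$ for each $m$. By
(\ref{expo}) these bounds are summable for $\rho<1$. By (\ref{split}) the sums over
$\ZZ^4$ converge absolutely as well. Theorem 1 is proved.

\subsection*{Proof of Theorem 2}

(a) Integration by parts gives
$dH=-\frac1{2\pi i}\oint\varphi'(v)\tr(T^{-1}dT)\,dv$, where $d$ acts on $(x,p)$.
By (\ref{lin}),
\[
\tr_2\big(T_2^{-1}\{T_1,T_2\}\big)=\tr_2\big(T_2^{-1}\cA\big)\,T
+T\,\tr_2\big(T_2^{-1}\cB\big)-\tr_2\big(\cA^*+\cB^*\big).
\]
The last term is holomorphic in $v$ and does not contribute to the integral. This
proves (\ref{Man}).

To treat the $H_k$, consider
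\[
F(\mu,v)=\sigma(\mu)\det T(\mu,v)/O_0=\sum_k\sigma(\mu+k\gamma)H_kv^k.
\]
It is holomorphic on $\CC\times\CC^*$ and depends on $(x,p)$ only through
$H_1,\dots,H_N$. It does not vanish identically on any line $\mu={\rm const}$,
since the coefficients of $v^0$ and $v^N$ cannot both be zero. By (\ref{qp}) and
(\ref{Hper}),
\begin{equation}\label{Fper}
\begin{aligned}
F(\mu+\Omega,e^{-\gamma\eta(\Omega)}v)&=\pm e^{\eta(\Omega)(\mu+\Omega/2)}F(\mu,v),\\
F(\mu+N\gamma,\omega v)&=H_N^{-1}v^{-N}F(\mu,v).
\end{aligned}
\end{equation}
The function $\tau=\log|v|+{\rm Re}\,(\gamma\eta(\mu))$ is invariant under the
shifts of the first kind, and changes by $\log\rho\ne0$ under the second. Hence
the quotient of $\CC\times\CC^*$ by all these shifts is a compact torus (cf.\ the
abelian surface in \cite{BH}).

Regard the Hamiltonians (\ref{H}), for all $\mu$ with $\lambda-\mu$ non--resonant,
as functions of $(H_1,\dots,H_N)$. Suppose that a tangent vector $\delta$ in this
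space annihilates all of them. Taking small circles and polynomial $\varphi$, we
see that $U=\delta F/F$ has no poles in $v$ for almost every $\mu$. Its polar
divisor could thus consist only of lines $\mu={\rm const}$, and so it is empty.

By (\ref{Fper}), $U$ is invariant under the shifts of the first kind and changes
by a constant under the second. Its derivatives in $\mu$ and $\log v$ are
therefore holomorphic on the torus, and hence constant. Being single--valued in
$v$, the function $U$ does not depend on $v$. It is then $\Lambda$--periodic in
$\mu$, so it is constant. The coefficient of $v^0$ in $F$ is fixed, which forces
$U=0$ and $\delta=0$. Thus some $N$ of the Hamiltonians (\ref{H}) are local
coordinates in the space of $(H_1,\dots,H_N)$, as claimed.

\medskip

(b) For a matrix function $X(u)$ holomorphic in $\CC^*$ put
$\cD X=-J^{-1}\langle X\rangle$. Differentiation of (\ref{root}) gives
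$d\cL=\cD(dT)$. Let $A(u)$, $B(u)$ be holomorphic in $\CC^*$, and let $Y$ be any
matrix. Using (\ref{root}) we find
\[
\langle TB\rangle=0,\qquad
\langle AT\rangle=\sum_nc_n\cL^{-n}\langle A\rangle L^{(n)},
\]
\[
J\big([Y,\cL]\big)=\sum_nc_n[Y,\cL^{-n}]L^{(n)}=-\sum_nc_n\cL^{-n}YL^{(n)}.
\]
Consequently
\begin{equation}\label{Dmap}
\cD(AT+TB)=[\langle A\rangle,\cL].
\end{equation}
This turns (\ref{Man}) into (\ref{Lax}).

Next, $\{\cL_1,\cL_2\}=\cD_1\cD_2\{T_1,T_2\}$, where $\cD_1$ and $\cD_2$ act on
different factors and different variables, and so commute. By (\ref{Dmap}) the
first two terms of (\ref{lin}) give
$[\cD_2\langle\cA\rangle_1,\cL_1]=[\cR,\cL_1]$. In the same way the last two give
$-[\cR^*,\cL_2]$. This proves (\ref{BV}) and (\ref{Lax}) for almost all $x$.
Neither formula contains $\cB$, and $\cA$ is holomorphic in $x$, so both hold for
all $x$ by continuity.

\medskip

(c) By (\ref{Fper}) there is a real constant $\kappa$ such that
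\[
W(\mu,v)=|F(\mu,v)|\exp\Big(-\nu(\mu)-\frac{N\tau^2}{2|\log\rho|}-\kappa\tau\Big)
\]
is a continuous function on the torus. The function
$\max_{1\le R\le2}\min_{|z|=R}W(\mu,zv)$ is also continuous there. It is positive,
because $F(\mu,\cdot)\not\equiv0$, and so it has a positive lower bound. For fixed
$\lambda$ we thus get circles $|u|={\rm const}$, tending to $0$ and to $\infty$, on
which
\[
\log|\det T|\ge\frac{N\log^2|u|}{2|\log\rho|}-O\big(\big|\log|u|\big|\big).
\]
On the other hand, the bound $c_nL^{(n)}\preceq\rho^{n^2/2}$ gives
\[
\log\|T\|\le\frac{\log^2|u|}{2|\log\rho|}+O\big(\big|\log|u|\big|\big).
\]
By Cramer's rule $T^{-1}\to0$ on these circles.

Suppose that all zeros of $\det T(\lambda,\cdot)$ are simple. At each of them $T$
has a left null vector $\psi$ and a right null vector $\phi$, unique up to scale.
Moreover $\psi(\partial_uT)\phi\ne0$, and the residue of $T^{-1}$ is proportional
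to $\phi\psi$. If a column $e$ is annihilated by all the $\psi$, then $T^{-1}e$ is
holomorphic in $\CC^*$. It vanishes by the maximum principle, so $e=0$. Hence there
are zeros $u_1,\dots,u_N$ whose vectors $\psi_1,\dots,\psi_N$ form a basis.

Define $\cL$ by $\psi_i\cL=u_i^{-1}\psi_i$. Matrices near $\cL$ are parametrized by
the numbers $u_i$ and the lines $\CC\psi_i$, and in these terms (\ref{root}) reads
$\psi_iT(\lambda,u_i)=0$. So $\cL$ is a root. The linearized equations are
\[
\delta\psi_i\,T(\lambda,u_i)+\delta u_i\,\psi_i\,\partial_uT(\lambda,u_i)=0.
\]
Multiplication by $\phi_i$ gives $\delta u_i=0$, and then
$\delta\psi_i\in\CC\psi_i$. Thus the root is regular.

Finally, if the curve $F=0$ has no multiple components, then the set
$F=\partial_vF=0$ is discrete, since no component is a line $\mu={\rm const}$. Its
projection to the first coordinate is countable. Theorem 2 is proved.

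\end{document}
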